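\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bp}{\mathbf p}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Wave operators under optimal decay]{Endpoint Mapping Properties of Two-Dimensional Wave Operators under Optimal Decay}
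\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $L^p$ mapping properties, $1\le p\le\infty$, of the wave operators of $H=-\Delta+V$ on $\R^2$, assuming only that $V\in L^q$ for some $q>1$ and $|x|^\delta V\in L^1$ for some $\delta>0$. This covers $|V(x)|\les\jb{x}^{-\beta}$ for every $\beta>2$, and an example shows that the classification is false for $\beta=2$. Cheng, Miao and Yao had obtained it for $\beta>6$ or $\beta>8$, depending on the threshold behavior of $H$.

We also show that the wave operators are of weak type $(1,1)$ and map $\mathcal H^1$ to $L^1$ for every threshold behavior, and we determine when they map $L^\infty$ to $\BMO$. As an application, the $L^1$--$L^\infty$ dispersive estimate holds for these potentials if and only if $H$ has no p-wave resonance. The proofs solve the Lippmann--Schwinger equation in the Wiener algebra of each dyadic frequency annulus.
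\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
Let $H_0=-\Delta$ and $H=H_0+V$ on $L^2(\R^2)$, with $V$ real. For short-range $V$ the wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
are isometries onto the absolutely continuous subspace of $H$, and
\begin{equation}\label{intertwine}
m(H)P_{\ac}(H)=W_\pm m(H_0)W_\pm^*.
\end{equation}
Thus $L^p$ bounds for $W_\pm$ turn estimates for $H_0$ into estimates for $H$.

In the plane these bounds depend on the bounded solutions of $H\psi=0$. Yajima \cite{Y22} determined them for $1<p<\infty$, and Cheng, Miao and Yao \cite{CMY} recently did so for $p=1,\infty$. The theorems of \cite{CMY} assume $|V(x)|\les\jb{x}^{-\beta}$, with $\beta>6$ in the two simplest threshold cases and $\beta>8$ in the others. However, the scaling $V\mapsto s^2V(s\,\cdot)$, which does not change the norms of $W_\pm$, singles out the decay $|x|^{-2}$ and the space $L^1$. Two questions remain.
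\begin{itemize}
\item[($a$)] Does the classification hold for every $\beta>2$, and is this range optimal?
\item[($b$)] Which weak-type, Hardy space and $\BMO$ bounds survive a p-wave resonance or a zero eigenvalue?
\end{itemize}
This paper answers both.

\subsection{Main results}
We assume that $V$ is real and
\begin{equation}\label{hyp}
V\in L^q(\R^2)\ \text{ for some }q>1,\qquad
\int_{\R^2}\jb{x}^\delta|V(x)|\,dx<\infty\ \text{ for some }\delta>0,
\end{equation}
and we define $H$ as a form sum. Condition \eqref{hyp} holds if $|V(x)|\les\jb{x}^{-\beta}$ with $\beta>2$.

The terminology is that of \cite{JN,CMY}. A bounded solution $\psi$ of $H\psi=0$ is an \emph{s-wave resonance} if $\psi-c\in L^p$ for some $c\neq0$ and $p<\infty$. It is a \emph{p-wave resonance} if $\psi\in L^p\setminus L^2$ for all $p>2$, and a \emph{zero-energy eigenfunction} if $\psi\in L^2$. Zero is \emph{regular} if there is no nonzero bounded solution. For eigenfunctions we consider the moment condition of \cite{CMY},
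\begin{equation}\label{moment}
\int_{\R^2}x_1x_2V\psi\,dx=\int_{\R^2}(x_1^2-x_2^2)V\psi\,dx=0 .
\end{equation}
By Lemma~\ref{lem:zero} these integrals converge under \eqref{hyp}, and \eqref{moment} is equivalent to $\psi\in L^1$.

\begin{theorem}\label{thm:main}
Let $V$ satisfy \eqref{hyp}.
\begin{enumerate}
\item[(i)] $W_\pm$ are bounded from $L^1$ to $L^{1,\infty}$, from $\mathcal H^1$ to $L^1$, and on $L^p$ for $1<p\le2$.
\item[(ii)] For $2<p<\infty$, $W_\pm$ are bounded on $L^p$ if and only if $H$ has no p-wave resonance.
\item[(iii)] $W_\pm$ are bounded on $L^1$ if and only if $H$ has an s-wave resonance and no p-wave resonance.
\item[(iv)] $W_\pm$ are bounded from $L^\infty$ to $\BMO$ if and only if $H$ has no p-wave resonance and all zero-energy eigenfunctions satisfy \eqref{moment}.
\item[(v)] $W_\pm$ are bounded on $L^\infty$ if and only if the conditions in \textup{(iv)} hold and $H$ has an s-wave resonance.
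\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c||c|c|c|c|}
\hline
p-wave & s-wave & \eqref{moment} & $L^1$ & $2<p<\infty$ & $L^\infty\to\BMO$ & $L^\infty$\\ \hline
no & yes & holds & B & B & B & B\\ \hline
no & yes & fails & B & B & U & U\\ \hline
no & no & holds & U & B & B & U\\ \hline
no & no & fails & U & B & U & U\\ \hline
yes & either & either & U & U & U & U\\ \hline
\end{tabular}
\caption{Bounded (B) and unbounded (U) cases. The regular case belongs to the third row. The bounds in Theorem~\ref{thm:main}(i) hold in every row.}
\end{table}

The range $\beta>2$ cannot be enlarged.

\begin{theorem}\label{thm:sharp}
There is a smooth real radial $V$ with $|V(x)|\les\jb{x}^{-2}$ such that zero is regular, but $W_\pm$ are unbounded on $L^p$ for every $2<p\le\infty$, and from $L^\infty$ to $\BMO$.
\end{theorem}

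Our proof identifies the part of $W_\pm$ that is unbounded on $L^\infty$. This gives the dispersive estimate even in cases where \eqref{intertwine} alone does not.

\begin{theorem}\label{thm:disp}
Let $V$ satisfy \eqref{hyp}. Then $\|e^{itH}P_{\ac}(H)\|_{L^1\to L^\infty}\les|t|^{-1}$ for all $t\neq0$ if and only if $H$ has no p-wave resonance.
\end{theorem}

\begin{remark}[{\it Comparison with \cite{Y22,CMY}}]
The criterion in (ii) and the range $1<p\le2$ are due to Yajima, and the criteria in (iii) and (v) to Cheng, Miao and Yao. For these statements our contribution is the hypothesis \eqref{hyp}. The endpoint bounds in (i) and (iv) appear in \cite{CMY} when zero is regular. To our knowledge, (i) and (iv) in full are new even for $V\in C_c^\infty$.
\end{remark}

\begin{remark}[{\it The borderline}]
The potential of Theorem~\ref{thm:sharp} lies in every $L^q$, $q>1$, and $\jb{x}^{-\delta}V\in L^1$ for every $\delta>0$. We do not treat $\delta=0$ in \eqref{hyp}, or logarithmic weights.
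\end{remark}

\subsection{Known results}

$\bullet$ \textbf{Dimension $n=2$.}
The $L^p$ bounds for $1<p<\infty$ were proved in the regular case by Yajima \cite{Y99} and Jensen--Yajima \cite{JY}. Erdo\u gan, Goldberg and Green \cite{EGG} allowed an s-wave resonance alone or an eigenvalue alone. The classification in \cite{Y22} assumes $\jb{x}^2V\in L^{4/3}$ and $\jb{x}^{\gamma}V\in L^1$ with $\gamma>8$. The endpoints were reached in \cite{CMY}. The dispersive estimate was proved by Schlag \cite{Sch} for $\beta>3$ in the regular case, and by Erdo\u gan and Green \cite{EG} for $\beta>4$ when the only obstruction is an s-wave resonance. For the wave equation without threshold obstructions, Beceanu \cite{Bec} obtained decay estimates with almost scaling-critical potentials.

$\bullet$ \textbf{Other dimensions.}
For $n=1$ see Weder \cite{Wed} and Huang--Yao \cite{HY}. For $n\ge3$ the theory begins with Yajima \cite{Y95}, and recent endpoint results are in \cite{CMY3}. In $\R^3$, Beceanu and Schlag \cite{BS} weakened the hypotheses on $V$ by means of operator-valued Wiener theorems, a method also used by Beceanu and Goldberg \cite{BG}.

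\subsection{Ideas of the proof}
Since $\overline{W_+f}=W_-\overline f$, we consider only $W_-$. Earlier proofs differentiate the resolvent in the spectral parameter, and derivatives cost powers of $|x|$. We instead measure functions of the frequency $\eta$ in the Wiener algebra $\cA_\mu$ of the annulus $|\eta|\sim\mu$. In the plane, the norm of $H_0^{(1)}(|\eta|d)$ in $\cA_\mu$ stays bounded as $d\to\infty$. The Birman--Schwinger operator is therefore a Hilbert--Schmidt kernel with values in $\cA_\mu$, and a small moment of $V$ suffices to sum over $\mu$. The use of Wiener algebras is inspired by \cite{BG,Bec,BS}.

\subsubsection*{High energy}
With the cutoffs defined below, we prove the following.

\begin{proposition}\label{prop:high}
Under \eqref{hyp}, $W_-(1-\chi_{\mu_0})(D)$ is bounded on $L^p$ for every $1\le p\le\infty$ and every dyadic $\mu_0$.
\end{proposition}

The first Born term is treated with Yajima's formula \cite{Y99} and, as in \cite{CMY}, by separating the mean of $V$. An integration by parts then replaces the hyperbolic coordinates of \cite{CMY}.

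\subsubsection*{Low energy}
We use a Feshbach reduction as in \cite{JN}, carried out in $\cA_\mu$. The expansion needs first moments of $V\psi$ for p-wave resonances and second moments for eigenfunctions. The decay of $\psi$ supplies exactly these moments, so none are required of $V$. The outcome is Proposition~\ref{prop:structure}, which expresses $W_-$ through explicit operators. The basic one is the radial Hilbert transform $\bT$ that appears in \cite{CMY}.

\subsection{Notations}
\begin{itemize}
\item $\hat f(\eta)=\int e^{-ix\cdot\eta}f\,dx$, and always $\lambda=|\eta|$. The multiplier with symbol $m(\eta)$ is $m(D)$.
\item $\omega_x=x/|x|$ and $\ell(t)=1+\log_+(1/t)$, so that $\ell(st)\le\ell(s)\ell(t)$. In kernels, $r=|x|$ and $s=|y|$ unless stated otherwise.
\item $\langle f,g\rangle=\int fg$, without conjugation, and $f\otimes g=f\langle\cdot,g\rangle$.
\item $\chi\in C^\infty_c([-2,2])$ is even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. For $\mu\in2^{\mathbb Z}$, $\chi_\mu=\chi(\lambda/\mu)$ and $\varphi_\mu=\chi_\mu-\chi_{\mu/2}$.
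\item $\eps>0$ is small and may decrease from line to line. $O(\mu^{a+})$ means $O(\mu^{a+\eps})$ for some $\eps>0$.
\item A kernel is \emph{admissible} if it satisfies Schur's test on $L^1$ and on $L^\infty$.
\end{itemize}
Boundedness from $X$ to $Y$ means $\|Tf\|_Y\les\|f\|_X$ for $f\in L^2\cap X$. For $L^2$-bounded $T$ it suffices to check this on
\[
\cD=\{f:\hat f\in C_c^\infty(\R^2\setminus\{0\})\}.
\]
Indeed, by cutting off and mollifying $\hat f$, each $f\in L^2\cap X$ is an $L^2$-limit of $f_n\in\cD$ with $\|f_n\|_X\les\|f\|_X$, and our target norms are lower semicontinuous. Operator identities are understood on $\cD$, where all dyadic sums are finite.

Section~\ref{sec:pre} contains preliminaries, and Section~\ref{sec:high} proves Proposition~\ref{prop:high}. Sections~\ref{sec:exp} and~\ref{sec:low} give the low-energy expansion and the positive results. Section~\ref{sec:neg} gives the negative results.

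\section{Preliminaries}\label{sec:pre}

Let $\cV_k$ be the class of $F$ such that $\jb{x}^{k+\delta}F\in L^1\cap L^q$ for some $\delta>0$ and $q>1$. By H\"older's inequality, \eqref{hyp} says that $V\in\cV_0$, and every $F\in\cV_0$ satisfies
\begin{equation}\label{kato}
\sup_x\int\jb{z}^{\eps}\bigl(1+|x-z|^{-\eps}\bigr)|F(z)|\,dz<\infty .
\end{equation}
Put $v=|V|^{1/2}$, and let $U=1$ where $V\ge0$ and $U=-1$ elsewhere. Then $v\phi\in\cV_0$ for every $\phi\in L^2$.

\subsection{Free resolvent kernels and local Wiener algebras}
The resolvent $R(\lambda)=(H_0-\lambda^2-i0)^{-1}$ is convolution with $\cR(\lambda|x|)$, where $\cR=\frac i4H^{(1)}_0$. We have \cite[Chapter 9]{AS}
\begin{equation}\label{bessel}
\begin{aligned}
\cR(t)&=e^{it}a(t),& |t^ka^{(k)}(t)|&\les_k\ell(t)\jb{t}^{-1/2},\\
J_n(t)&=\textstyle\sum_\pm e^{\pm it}a_n^\pm(t),& |(a_n^\pm)^{(k)}(t)|&\les_{n,k}\jb{t}^{-1/2-k}.
\end{aligned}
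\end{equation}
Set
\[
G(x)=-\frac{\log|x|}{2\pi},\qquad G_1(x)=\frac{|x|^2(\log|x|-1)}{8\pi},\qquad g(\lambda)=-\frac{\log\lambda}{2\pi}+c_0,
\]
so that $-\Delta G_1=G$. For a constant $c_0$ with $\operatorname{Im}c_0=\frac14$, the power series of $H_0^{(1)}$ gives
\begin{equation}\label{expansion}
\cR(\lambda|x|)=g+G(x)+E(x),\qquad E(x)=\lambda^2\bigl(G_1(x)-\tfrac14g|x|^2\bigr)+E_*(x).
\end{equation}
Here $E$ and $E_*$ depend only on $t=\lambda|x|$. For $t\les1$ they are $O(t^2\ell(t))$ and $O(t^4\ell(t))$, and these bounds may be differentiated.

Let $\cA_\mu$ consist of the restrictions to $\{\mu/2\le|\eta|\le2\mu\}$ of Fourier transforms of finite measures, with the quotient norm $\|\cdot\|_\mu$. It is a commutative unital Banach algebra. By Wiener's lemma, its nowhere vanishing elements are invertible. Rescaling gives $\|m\|_\mu\les\max_{k\le3}\sup_{\mu/4\le\lambda\le4\mu}\mu^k|\nabla^km|$. Since $\|e^{i\eta\cdot z}\|_\mu=1$, Taylor's formula gives
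\begin{equation}\label{plane}
\Bigl\|e^{i\eta\cdot z}-\sum_{j\le k}\frac{(i\eta\cdot z)^j}{j!}\Bigr\|_\mu\les(\mu|z|)^{k+\eps},\qquad k=0,1,2.
\end{equation}

\begin{lemma}\label{lem:osc}
Let $d,s\ge0$, and suppose $|\mu^ka^{(k)}|\le1$ on $[\mu/4,4\mu]$ for $k\le4$. Then
\[
\Bigl|\int_0^\infty e^{i\lambda d}a(\lambda)J_0(\lambda s)\varphi_\mu\,\lambda\,d\lambda\Bigr|\les\frac{\mu^2}{\jb{\mu s}^{1/2}\jb{\mu(d-s)}^{4}},
\qquad \|e^{i\lambda d}a\|_\mu\les\jb{\mu d}^{1/2}.
\]
\end{lemma}

\begin{proof}
Rescale to $\mu=1$, insert \eqref{bessel} and integrate by parts four times. The same bound holds with $\varphi_1$ replaced by a cutoff equal to $1$ on $[\frac12,2]$. The integral is then $2\pi$ times the inverse Fourier transform, at $|y|=s$, of an extension of $e^{i\lambda d}a$. Integration in $y$ gives the second bound.
\end{proof}

Together with \eqref{bessel}, the lemma gives
\begin{gather}
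\|\cR(\lambda d)\|_\mu\les\ell(\mu d),\label{R1}\\
\|\cR(\lambda d_1)\cR(\lambda d_2)\|_\mu\les\ell(\mu d_1)\ell(\mu d_2)\bigl(\jb{\mu d_1}^{-1/2}+\jb{\mu d_2}^{-1/2}\bigr).\label{R2}
\end{gather}
It also gives $\|\nabla_x^k\cR(\lambda|x|)\|_\mu\les\mu^k$ for $\mu|x|\ge1$ and $k\le2$. Using the power series when $\mu|x|\le1$, we obtain
\begin{equation}\label{Ebounds}
\begin{gathered}
\|E(x)\|_\mu\les(\mu|x|)^\eps,\qquad
\|\nabla E(x)\|_\mu\les\mu\min(1,\mu|x|)^\eps,\\
\|\nabla^2E_*(x)\|_\mu\les\mu^2(\mu|x|)^\eps .
\end{gathered}
\end{equation}

We use the Bochner spaces $\fH_\mu=L^2(\R^2;\cA_\mu)$ and $\fK_\mu=L^2(\R^4;\cA_\mu)$. By Cauchy--Schwarz, a kernel in $\fK_\mu$ acts on $\fH_\mu$ with at most its $\fK_\mu$-norm, and $\langle\cdot,\cdot\rangle$ maps $\fH_\mu\times\fH_\mu$ to $\cA_\mu$. In particular, $U$ and all Hilbert--Schmidt operators act on $\fH_\mu$ uniformly in $\mu$. By \eqref{kato} and \eqref{R1},
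\[
K=vR(\lambda)v\quad\text{satisfies}\quad\|K\|_{\fK_\mu}\les\ell(\mu).
\]

\subsection{The stationary representation}
The operator $M(\lambda)=U+K$ is invertible on $L^2$ for every $\lambda>0$; see Appendix~\ref{app}. Also, $v(H_0-z)^{-1}v$ is compact and has norm-continuous boundary values on $(0,\infty)$, by \eqref{kato}. Under these conditions the theory of smooth perturbations \cite{Kato,Kur,Yaf} shows that $W_\pm$ exist, are complete, and are given by the stationary formula
\begin{equation}\label{stat}
W_-=I-\cW[vu],\qquad u=M(\lambda)^{-1}e,\qquad e(z,\eta)=v(z)e^{i\eta\cdot z}.
\end{equation}
Here
\[
\cW[\Theta]f(x)=\frac1{4\pi^2}\iint\cR(\lambda|x-z|)\,\Theta(z,\eta)\hat f(\eta)\,dz\,d\eta .
\]
Note that $\|e\|_{\fH_\mu}=\|v\|_2$. As a function of $\eta$, $\cR(r|\eta|)$ is the inverse Fourier transform of $(|y|^2-r^2-i0)^{-1}$. Hence
\begin{equation}\label{defT}
\bT f(x):=\frac1{4\pi^2}\int\cR(\lambda|x|)\hat f(\eta)\,d\eta=\frac1{4\pi^2}\int\frac{f(y)\,dy}{|y|^2-|x|^2-i0},
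\end{equation}
and $\cW[\Theta]f(x)=\int(\bT\,\Theta(z,D)f)(x-z)\,dz$. In particular, $\cW[F(z)m(\eta)]=F*\bT m(D)$.

\begin{lemma}\label{lem:dyadic}
\textup{(i)} For $1\le p\le\infty$,
\[
\|\cW[\Theta\varphi_\mu]\|_{L^p\to L^p}\les\sup_x\int\ell(\mu|x-z|)\|\Theta(z,\cdot)\|_\mu\,dz .
\]
In particular, $\|\cW[vw\varphi_\mu]\|_{L^p\to L^p}\les\ell(\mu)\|w\|_{\fH_\mu}$.

\textup{(ii)} Let $\mu\le1$. In the operator norm on $L^1$ we have $\nabla\bT\varphi_\mu(D)=O(\mu)$ and
\begin{align*}
F*\bT\varphi_\mu(D)&=\bigl(\textstyle\int F\bigr)\bT\varphi_\mu(D)+O(\mu^{0+})&&\text{if }F\in\cV_0,\\
F*\bT\varphi_\mu(D)&=-\bigl(\textstyle\int zF\bigr)\cdot\nabla\bT\varphi_\mu(D)+O(\mu^{1+})&&\text{if }F\in\cV_1,\ \textstyle\int F=0 .
\end{align*}
\end{lemma}

\begin{proof}
The kernel of $\bT\varphi_\mu(D)$ is $\frac1{2\pi}\int\cR(\lambda r)J_0(\lambda s)\varphi_\mu\lambda\,d\lambda$. By Lemma~\ref{lem:osc} it is bounded by
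\[
C\mu^2\ell(\mu r)\jb{\mu r}^{-1/2}\jb{\mu s}^{-1/2}\jb{\mu(r-s)}^{-4}.
\]
Hence $\|\bT\varphi_\mu(D)f\|_1\les\|f\|_1$ and $|\bT\varphi_\mu(D)f(x)|\les\ell(\mu|x|)\|f\|_\infty$. On the support of $\varphi_\mu$, the multiplier $\Theta(z,D)$ is convolution with a measure of mass at most $2\|\Theta(z,\cdot)\|_\mu$. This gives the first claim of (i) for $p=1,\infty$, and so for all $p$. The second follows from Cauchy--Schwarz and \eqref{kato}.

For (ii), let $w=\bT\varphi_1(D)f$. By \eqref{defT},
\[
(1-\Delta)w=\bT\bigl((1+\lambda^2)\varphi_1\bigr)(D)f+(\varphi_1(D)f)(0)\,\delta_0 ,
\]
which is a measure of mass $O(\|f\|_1)$. The kernel $k$ of $(1-\Delta)^{-1}$ satisfies $k,\nabla k\in L^1$ and $\|\nabla k(\cdot-z)-\nabla k\|_1\les|z|^\eps$. Therefore $\|\nabla w\|_1\les\|f\|_1$ and
\[
\|w(\cdot-z)-w\|_1\les|z|^\eps\|f\|_1,\qquad
\|w(\cdot-z)-w+z\cdot\nabla w\|_1\les|z|^{1+\eps}\|f\|_1 .
\]
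Since $\bT$ commutes with dilations, we may rescale to frequency $\mu$ and integrate against $F(z)$.
\end{proof}

\subsection{Model operators and logarithmic multipliers}
For a unit vector $\bp\in\R^2$ define
\[
\bT_\bp=-(\bp\cdot\nabla)\,\bT\,(\bp\cdot\nabla)|D|^{-2}.
\]
Since $\nabla_\eta\cR(\lambda r)=r\cR'(\lambda r)\omega_\eta$, an integration by parts in \eqref{defT} gives
\begin{equation}\label{defTp}
\bT_\bp f(x)=\frac{\bp\cdot x}{|x|^2}\,\bT\bigl((\bp\cdot y)f\bigr)(x).
\end{equation}
For $\bT$ itself, the next lemma is in \cite{CMY}.

\begin{lemma}\label{lem:model}
$\bT$ and $\bT_\bp$ are bounded from $L^1$ to $L^{1,\infty}$ and from $\mathcal H^1$ to $L^1$. Moreover, $\bT$ is bounded on $L^p$ for $1<p<\infty$, and from $L^\infty$ to $\BMO$.
\end{lemma}

\begin{proof}
With $f^\sharp(\sigma)=\frac12\int_{\mathbb S^1}f(\sqrt\sigma\omega)\,d\omega$ we have
\[
4\pi^2\bT f(x)=\int_0^\infty\frac{f^\sharp(\sigma)\,d\sigma}{\sigma-|x|^2-i0}.
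\]
So $\bT$ inherits the $L^p$ and weak $(1,1)$ bounds of the Hilbert transform. The identity
\[
\frac{s}{r(s^2-r^2-i0)}=\frac1{s^2-r^2-i0}+\frac1{r(r+s)}
\]
gives $|\bT_\bp f|\le|\bT((\bp\cdot\omega_y)f)|+|x|^{-2}\|f\|_1$. Hence $\bT_\bp$ is of weak type $(1,1)$.

Let $a$ be an atom supported in $B(y_0,\rho)$. Put $s_0=|y_0|$, $\tau=\rho(s_0+\rho)$ and $\Omega=\{|r-s_0|\le2\rho\}$. The function $|a|^\sharp$ is $O(1/\tau)$ and is supported in an interval of length $O(\tau)$. For $k=0,1$ it follows that
\[
\|\bT((\bp\cdot y)^ka)\|_4\les(s_0+\rho)^k\tau^{-3/4},\qquad
\|r^{-k}\|_{L^{4/3}(\Omega)}\les(s_0+\rho)^{-k}\tau^{3/4}.
\]
So $\bT a$ and $\bT_\bp a$ have bounded norms in $L^1(\Omega)$. The $y$-gradients of both kernels are $O(r^{-1}(r-s)^{-2})$. Since $\int a=0$, the $L^1$ norms outside $\Omega$ are at most $C\rho\int_{|r-s_0|>2\rho}(r-s_0)^{-2}dr\les1$. This proves the $\mathcal H^1$ bounds. The $\BMO$ bound follows by duality, because $\bT^*=-\bT$.
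\end{proof}

\begin{lemma}\label{lem:log}
If $a,b\in\R$ are not both zero, then $\chi_{\mu_0}/(ag+b)$ is the Fourier transform of an integrable function.
\end{lemma}

\begin{proof}
Let $n=1/(ag+b)$; the denominator does not vanish, as $\operatorname{Im}g=\frac14$. For $\lambda\les\mu_0$ and $k\ge1$ we have $|\lambda^kn^{(k)}|\les\ell(\lambda)^{-2}$. Summation by parts gives
\[
n\chi_{\mu_0}=n(\mu_0)\chi_{\mu_0}+\sum_{\mu\le\mu_0}(n-n(\mu))\varphi_\mu+\sum_{\mu<\mu_0}(n(\mu)-n(2\mu))\chi_\mu .
\]
The terms of both series are $O(\ell(\mu)^{-2})$ in $\mathcal FL^1$.
\end{proof}

\section{High-energy estimates}\label{sec:high}

We begin with the first Born term $\mathcal X_F=\cW[F(z)e^{i\eta\cdot z}]$.

\begin{lemma}\label{lem:born}
Let $F\in\cV_0$, $1\le p\le\infty$, and let $\mu_1$ be dyadic. Then $\mathcal X_F(1-\chi_{\mu_1})(D)$ is bounded on $L^p$. If $\int F=0$, then so is $F*\bT\chi_{\mu_1}(D)$.
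\end{lemma}

\begin{proof}
\emph{Step 1: the kernel.}
Choose $q>1$ and $\sigma>2/q'$ with $\jb{x}^\sigma F\in L^q$. Let $F_\omega(\tau)$ be the integral of $F$ over the line $\omega\cdot z=\tau$. H\"older's inequality on each line shows that $\jb{\tau}^{\sigma-1/q'}F_\omega$ is bounded in $L^q(\R)$, uniformly in $\omega$. Note that $\sigma-1/q'>1/q'$. After subtracting $\int F$ times a fixed bump of integral one, $F_\omega$ is therefore a molecule, with uniformly bounded norm in $\mathcal H^1(\R)$ \cite{TW}. Consequently
\begin{equation}\label{LF}
L(t,\omega):=\int\frac{F_\omega(\tau)\,d\tau}{t-\tau-i0}=\Bigl(\int F\Bigr)\frac{\mathbf 1_{|t|\ge1}}t+L_0(t,\omega),
\end{equation}
with $\sup_\omega\|L_0(\cdot,\omega)\|_1\les\|\jb{x}^\sigma F\|_q$.

Write $y=x+\rho\omega$ with $\rho=|x-y|$, and put $t=\omega\cdot(x+y)/2=(s^2-r^2)/(2\rho)$. Then $|y-z|^2-|x-z|^2=2\rho(t-\omega\cdot z)$. By \eqref{defT}, the kernel of $\mathcal X_F$ is
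\[
\frac1{4\pi^2}\int\frac{F(z)\,dz}{|y-z|^2-|x-z|^2-i0}=\frac{L(t,\omega)}{8\pi^2\rho};
\]
this is Yajima's formula \cite{Y99}. For $F\in C_c^\infty$ it is justified by replacing $i0$ with $i\kappa$ and using dominated convergence. The general case follows by density, in view of \eqref{LF} and the next step.

\emph{Step 2: admissible parts.}
The kernel $L_0(t,\omega)/\rho$ is admissible. To see this, use polar coordinates about $x$, in which $t=\omega\cdot x+\rho/2$, or about $y$, in which $t=\omega\cdot y-\rho/2$. The rest of the kernel is $(4\pi^2)^{-1}\int F$ times
\[
k_1(x,y)=\frac{\mathbf 1_{|t|\ge1}}{s^2-r^2}.\qquad\text{Put}\quad k_2(x,y)=\frac{1-\chi(s-r)}{s^2-r^2}.
\]
Since $\rho\le r+s$, we have $k_1=k_2$ for $|r-s|\ge2$. On $|r-s|\le2$ the kernel $k_2$ is $O((r+s)^{-1})$, so it is admissible there.

Let $\vartheta$ be the angle between $x$ and $y$. Then $\rho\ge(r+s)\sin(\vartheta/2)$, so $|t|\ge1$ forces $\vartheta\les|r-s|$. The angular integration thus cancels the factor $|r-s|^{-1}$, and $k_1$ is also admissible on $|r-s|\le2$. We conclude that
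\begin{equation}\label{bornstruct}
\mathcal X_F=\frac{\int F}{4\pi^2}\,k_2+\text{an admissible kernel}.
\end{equation}

\emph{Step 3: conclusion.}
The kernel $|\nabla_yk_2|\les(r+s)^{-1}\jb{r-s}^{-2}$ is admissible. Also $(1-\chi_{\mu_1})(D)f=\operatorname{div}(h_1*f)$ with $h_1\in L^1$. An integration by parts gives the first claim.

If $\int F=0$, then $\mathcal X_F$ is bounded on $L^p$ by \eqref{bornstruct}. By \eqref{plane}, \eqref{kato} and Lemma~\ref{lem:dyadic}(i),
\[
(\mathcal X_F-F*\bT)\varphi_\mu(D)=\cW[F(z)(e^{i\eta\cdot z}-1)\varphi_\mu]
\]
has norm $O(\mu^\eps\ell(\mu))$. Summing over $\mu\le\mu_1$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:higher}
For large $\mu$ and $1\le p\le\infty$, $\|(\cW[vu]-\mathcal X_V)\varphi_\mu(D)\|_{L^p\to L^p}\les\mu^{-\eps}$.
\end{lemma}

\begin{proof}
For $\mu\ge1$ we have $\|K\|_{\fK_\mu}\les1$. By \eqref{R2}, \eqref{kato} and $\jb{\mu d}^{-1/2}\les(\mu d)^{-\eps}$,
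\[
\|KUK\|_{\fK_\mu}\le\|v\|_2^2\sup_{z,w}\int|V(y)|\,\|\cR(\lambda|z-y|)\cR(\lambda|y-w|)\|_\mu\,dy\les\mu^{-\eps}.
\]
For large $\mu$ the operator $M^{-1}=U(1-KU)(1-(KU)^2)^{-1}$ is therefore bounded on $\fH_\mu$, and $u=Ue-UKUe+O(\mu^{-\eps})$. The first term gives $\mathcal X_V$. The remainder is covered by Lemma~\ref{lem:dyadic}(i).

The kernel of $\cW[vUKUe\,\varphi_\mu]$ is $\iint V(z)V(w)k(r,d,s)\,dz\,dw$. Here $r=|x-z|$, $d=|z-w|$, $s=|y-w|$, and
\[
k(r,d,s)=\frac1{2\pi}\int\cR(\lambda r)\cR(\lambda d)J_0(\lambda s)\varphi_\mu\lambda\,d\lambda .
\]
Lemma~\ref{lem:osc} gives
\[
|k|\les\frac{\mu^2\ell(\mu r)\ell(\mu d)}{\jb{\mu r}^{1/2}\jb{\mu d}^{1/2}\jb{\mu s}^{1/2}\jb{\mu(r+d-s)}^4}.
\]
Since $d\ge0$, we have $r\le s+|r+d-s|$. It follows that
\[
\int|k|\,dx\les\ell(\mu d)\jb{\mu d}^{-1/2},\qquad
\int|k|\,dy\les\ell(\mu r)\ell(\mu d)\bigl(\jb{\mu r}^{-1/2}+\jb{\mu d}^{-1/2}\bigr).
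\]
Integrating against $|V(z)V(w)|$ and using \eqref{kato}, we find that both Schur norms are $O(\mu^{-\eps})$.
\end{proof}

\begin{lemma}\label{lem:wiener}
For every dyadic $\mu$, $u\in\fH_\mu$.
\end{lemma}

\begin{proof}
Write $K=K_1+\sum_{j=1}^Ja_j\,\phi_j\otimes\phi_j'$ with $a_j\in\cA_\mu$, $\phi_j,\phi'_j\in L^2$ and $\|K_1\|_{\fK_\mu}<\frac12$. Then $U+K_1$ is invertible on $\fH_\mu$, and $Mu=e$ is equivalent to
\[
u=(U+K_1)^{-1}\Bigl(e-\sum_ja_jt_j\phi_j\Bigr),\qquad t_j=\langle u,\phi_j'\rangle .
\]
This is a square linear system for the $t_j$, with coefficients in $\cA_\mu$. Its determinant vanishes nowhere, because each $M(\lambda)$ is injective. By Wiener's lemma, $t_j\in\cA_\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Take $\mu_1$ large. Lemmas~\ref{lem:born} and~\ref{lem:higher} bound $\cW[vu](1-\chi_{\mu_1})(D)$. Lemmas~\ref{lem:wiener} and~\ref{lem:dyadic}(i) bound the finitely many pieces with $\mu_0<\mu\le\mu_1$.
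\end{proof}

\section{Low-energy properties of the resolvent}\label{sec:exp}

\subsection{Zero-energy solutions}
Let $\mathcal N_0$ be the space of bounded solutions of $H\psi=0$ that vanish at infinity. Eigenfunctions of $H$ are bounded: they lie in $H^1$, so $(1-\Delta)\psi=\psi-V\psi\in L^2+L^{q_1}$ for some $q_1>1$.

\begin{lemma}\label{lem:zero}
Let $\psi$ be a bounded solution of $H\psi=0$, and put $F=V\psi$.
\begin{enumerate}
\item[(i)] $\int F=0$, and $\psi=c-G*F=c+O(\jb{x}^{-\eps})$ for a constant $c$. Thus $\psi$ is an s-wave resonance exactly when $c\ne0$.
\item[(ii)] If $c=0$, then $F\in\cV_1$. With $\bp_\psi=\int yF\,dy$,
\[
\psi(x)=-\frac{\bp_\psi\cdot\omega_x}{2\pi|x|}+O(|x|^{-1-\eps}).
\]
Thus $\psi$ is a p-wave resonance exactly when $\bp_\psi\ne0$.
\item[(iii)] If $c=0$ and $\bp_\psi=0$, then $\psi\in L^2$ and $F\in\cV_2$. With $Y_\psi(\omega)=\frac14\int(2(\omega\cdot y)^2-|y|^2)F\,dy$,
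\[
\psi(x)=-\frac{Y_\psi(\omega_x)}{\pi|x|^2}+O(|x|^{-2-\eps}).
\]
Condition \eqref{moment} is equivalent to $Y_\psi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\jb{y}^aF\in L^1\cap L^q$ with $q>1$, $a>0$ and $k\le a<k+1$. Let $\vartheta$ be the angle between $x$ and $y$. For $|x|\ge2$,
\begin{equation}\label{multipole}
G*F(x)=G(x)\int F+\sum_{j=1}^k\frac{\int|y|^j\cos(j\vartheta)F(y)\,dy}{2\pi j|x|^j}+O\Bigl(\frac{\log|x|}{|x|^{a}}\Bigr).
\end{equation}
Indeed, for $|y|\le|x|/2$ the Taylor remainder of $\log(|x-y|/|x|)$ is $O((|y|/|x|)^a)$. For $|y|>|x|/2$ each term is at most $C(|y|/|x|)^a\log|x|+\log_+(1/|x-y|)$, and H\"older's inequality handles the last logarithm.

Now $\psi+G*F$ is harmonic with logarithmic growth, hence constant. Since $\psi$ is bounded, \eqref{multipole} gives (i). Fix $\delta>0$ and $q>1$ with $\jb{x}^\delta V\in L^1\cap L^q$. If $\psi=O(\jb{x}^{-b})$, then \eqref{multipole} applies with $a=b+\delta$. When $c=0$, we can therefore raise $b$ in steps of $\delta/2$ until we meet a nonzero term of the sum. This gives $b=1$ in case (ii) and $b=2$ in case (iii). One more application of \eqref{multipole} gives the asymptotics.
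\end{proof}

Put $M_0=U+vGv$, where $G$ acts by convolution. This is $U$ plus a real symmetric Hilbert--Schmidt operator. Let $S$ be the orthogonal projection onto the finite-dimensional space
\[
Z=\{\phi\in L^2:M_0\phi=0,\ \langle\phi,v\rangle=0\},
\]
and let $\Pi=I-S$.

\begin{lemma}\label{lem:A}
The map $\psi\mapsto Uv\psi$ is an isomorphism from $\mathcal N_0$ onto $Z$. For some $\gamma\in\{0,1\}$ the operator $A=M_0+\gamma\,v\otimes v+S$ is invertible. Put
\[
u_0=A^{-1}v,\qquad F_0=vu_0,\qquad\alpha=\int F_0\in\R .
\]
Then $H$ has an s-wave resonance if and only if $\alpha=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:zero}(i) and \eqref{multipole}, $\psi\mapsto Uv\psi$ maps $\mathcal N_0$ to $Z$, with inverse $\phi\mapsto-G*(v\phi)$.

The operator $A$ commutes with $S$ and is Fredholm of index zero. If $M_0$ is injective on $Z^\perp$, take $\gamma=0$. Otherwise there is $\phi_0\in\ker M_0$ with $\langle\phi_0,v\rangle\neq0$, and we take $\gamma=1$. If $\phi\in Z^\perp$ and $A\phi=0$, pairing with $\phi_0$ gives $\langle\phi,v\rangle=0$. Then $\phi\in Z$, so $\phi=0$.

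If $\alpha=0$, then $M_0u_0=v$. The function $\psi=1-G*F_0$ satisfies $v\psi=Uu_0$, so $\Delta\psi=F_0=V\psi$, and $\psi$ is an s-wave resonance. Conversely, let $\psi$ be an s-wave resonance with $c=1$. Then $\phi=Uv\psi$ satisfies $M_0\phi=v$ and $\langle\phi,v\rangle=0$. Hence $u_0=\Pi\phi$ and $\alpha=0$.
\end{proof}

\subsection{Asymptotic behavior of $M(\lambda)^{-1}e$}
Set
\[
h(\lambda)=1+\alpha\,(g(\lambda)-\gamma).
\]
This function does not vanish, and $\|1/h\|_\mu\les1$ for $\mu\le1$. Below, scalar error terms are measured in $\cA_\mu$, and the others in $\fH_\mu$ or in its operator norm.

\begin{lemma}\label{lem:exp}
There are $N\in\{0,1,2\}$ and a real basis $\psi_1,\dots,\psi_n$ of $\mathcal N_0$ such that the vectors $\bp_j=\bp_{\psi_j}$, $j\le N$, are orthonormal and $\psi_{N+1},\dots,\psi_n$ span the zero-energy eigenspace. Put $F_j=V\psi_j$. For some $\mu_0\le\frac14$ and all $\mu\le\mu_0$,
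\begin{equation}\label{uexp}
vu=\frac{F_0}{h}+\sum_{j=1}^nc_j(\eta)F_j+v\,O(\mu^{0+}),
\end{equation}
where, with real constants $\kappa_j$,
\begin{equation}\label{cj}
c_j=\frac{i\eta\cdot\bp_j}{\lambda^2(g/2+\kappa_j)}+O(\mu^{-1+})\quad(j\le N),\qquad c_j=O(\mu^{-1+})\quad(j>N).
\end{equation}
If $N=0$, that is, if there is no p-wave resonance, then with constants $\nu_j$ and $Y_j=Y_{\psi_j}(\omega_\eta)$,
\begin{equation}\label{cj0}
c_j=-Y_j+\nu_j/h+O(\mu^{0+}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: inversion on $Z^\perp$.}
By \eqref{expansion}, $M=A_\lambda-S+vEv$ with $A_\lambda=A+(g-\gamma)v\otimes v$. By \eqref{Ebounds}, $\|vEv\|_{\fK_\mu}\les\mu^\eps$. We have
\[
A_\lambda^{-1}=A^{-1}-\frac{g-\gamma}{h}\,u_0\otimes u_0,\qquad A_\lambda^{-1}v=\frac{u_0}h .
\]
Since $A^{-1}-U$ is Hilbert--Schmidt, $A_\lambda^{-1}$ has norm $O(\ell(\mu))$ on $\fH_\mu$. For small $\mu$, a Neumann series inverts $B=\Pi M\Pi$ on $\Pi\fH_\mu$. As $e=v+O(\mu^{0+})$ by \eqref{plane}, we get
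\begin{equation}\label{Binv}
\|B^{-1}\|\les\ell(\mu),\qquad B^{-1}\Pi e=u_0/h+O(\mu^{0+}).
\end{equation}

\emph{Step 2: the action of $M$ on $Z$.}
Let $\psi\in\mathcal N_0$ be real, $F=V\psi$, and $w_\psi=M(Uv\psi)=v\,(E*F)$. Since $F\in\cV_1$ has mean zero, we may replace $E(x-y)$ by $E(x-y)-E(x)$ in the convolution. Then \eqref{Ebounds} gives
\begin{equation}\label{wbound}
\|E*F(x)\|_\mu\les\min\bigl(\mu,\ \mu^{1+\eps}\jb{x}^\eps\bigr),\qquad w_\psi=O(\mu^{1+}).
\end{equation}

Let $\psi'\in\mathcal N_0$ be real and $F'=V\psi'$. For an even function $k$ write
\[
k^\diamond(x,y)=k(x-y)-k(x)-k(y)+k(0).
\]
Then $\langle w_\psi,Uv\psi'\rangle=\iint F'(x)F(y)E^\diamond(x,y)\,dx\,dy$. We have $(|\cdot|^2)^\diamond=-2x\cdot y$, and \eqref{Ebounds} gives $\|E_*^\diamond(x,y)\|_\mu\les\mu^{2+\eps}|x||y|(|x|+|y|)^\eps$. Hence \eqref{expansion} yields
\begin{equation}\label{form}
\langle w_\psi,Uv\psi'\rangle=\lambda^2\bigl(\tfrac12g\,\bp_\psi\cdot\bp_{\psi'}+\kappa(\psi,\psi')\bigr)+O(\mu^{2+}),
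\end{equation}
where $\kappa(\psi,\psi')=\iint F'(x)F(y)G_1^\diamond(x,y)\,dx\,dy$. This integral converges absolutely, because the other three integrals arising from \eqref{expansion} do. The form $\kappa$ is real and symmetric.

Suppose now that $\psi$ is an eigenfunction. Then $F\in\cV_2$, and its moments of order $0$ and $1$ vanish. Put $n_\psi=\frac14\int|y|^2F$ and $\zeta=G_1*F$. Second-order Taylor expansion of $E_*(x-y)$ in $y$ gives
\begin{equation}\label{weig}
w_\psi=\lambda^2v\,(\zeta-g\,n_\psi)+O(\mu^{2+}).
\end{equation}
Since $|\nabla^2G_1|\les1+|\log|x||$, Taylor's formula also gives $|\zeta|+|\nabla\zeta|\les\log(2+|x|)$. Moreover, $\Delta\zeta=-G*F=\psi$. Therefore
\[
\kappa(\psi,\psi)=\int\zeta\,\Delta\psi=\int\psi^2 .
\]
The integration by parts is justified with the cutoff $\chi(|x|/R)$, whose error is $O(R^{-1}\log R)$.

Thus $\kappa$ is positive definite on the eigenspace, and we choose an orthonormal basis $\psi_{N+1},\dots,\psi_n$ there. On the $\kappa$-orthogonal complement of the eigenspace in $\mathcal N_0$, the map $\psi\mapsto\bp_\psi$ is injective. We choose a basis $\psi_1,\dots,\psi_N$ of this complement with orthonormal $\bp_j$ in which $\kappa$ is diagonal, with entries $\kappa_j$.

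\emph{Step 3: the reduced system.}
Write $u=u'+\sum_jc_jUv\psi_j$ with $u'=\Pi u$, and put $w_j=w_{\psi_j}$. Applying $\Pi$ to $Mu=e$ gives
\begin{equation}\label{uprime}
u'=B^{-1}\Pi\Bigl(e-\sum_jc_jw_j\Bigr).
\end{equation}
Pair $Mu=e$ with $Uv\psi_k$ and use the symmetry of $M$. This gives $\sum_j\Gamma_{kj}c_j=\tau_k$, where
\[
\Gamma_{kj}=\langle w_j,Uv\psi_k\rangle-\langle B^{-1}\Pi w_j,w_k\rangle,\qquad
\tau_k=\int e^{i\eta\cdot y}F_k\,dy-\langle B^{-1}\Pi e,w_k\rangle .
\]
By \eqref{Binv}, \eqref{wbound} and \eqref{form},
\[
\Gamma=\lambda^2\operatorname{diag}\bigl(\tfrac12g+\kappa_1,\dots,\tfrac12g+\kappa_N,1,\dots,1\bigr)+O(\mu^{2+}).
\]
The inverse of the diagonal matrix is bounded in $\cA_\mu$, uniformly in $\mu$, so a Neumann series inverts $\Gamma$. By \eqref{plane} and \eqref{wbound}, $\tau_k=i\eta\cdot\bp_{\psi_k}+O(\mu^{1+})$. This proves \eqref{cj}. In particular $c_j=O(\mu^{-1})$, so \eqref{uprime} gives $u'=u_0/h+O(\mu^{0+})$, which is \eqref{uexp}.

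If $N=0$, then \eqref{plane}, \eqref{Binv} and \eqref{weig} give
\[
\lambda^{-2}\tau_k=-Y_k-n_{\psi_k}+\frac{\alpha g\,n_{\psi_k}-\int F_0\zeta_k}{h}+O(\mu^{0+}).
\]
Since $\alpha g=h-1+\alpha\gamma$, the two middle terms add up to a constant multiple of $1/h$. This proves \eqref{cj0}.
\end{proof}

\section{Low-energy estimates}\label{sec:low}

\subsection{Structure of the wave operators}
Fix a radial $b\in C_c^\infty(B(0,1))$ with $b\ge0$ and $\int b=1$. Put
\[
m_0=\frac{\chi_{\mu_0}}h,\qquad m_j=\frac{\chi_{\mu_0}}{g/2+\kappa_j}\quad(1\le j\le N),\qquad\Lambda_jf=\bigl((Y_j\chi_{\mu_0})(D)f\bigr)(0),
\]
where $\Lambda_j$ is used only when $N=0$. By Lemma~\ref{lem:log}, each $m_j(D)$ is convolution with an integrable function.

\begin{proposition}\label{prop:structure}
There is an operator $\cB_1$, bounded on $L^1$, such that
\begin{equation}\label{S1}
W_-=\cB_1-\alpha\bT m_0(D)-\sum_{j=1}^N\bT_{\bp_j}m_j(D).
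\end{equation}
If $N=0$, then also
\begin{align}
W_-&=\cB-\alpha\,b*\bT m_0(D)+\sum_{j=1}^nF_j*\bT(Y_j\chi_{\mu_0})(D)\label{Sp}\\
&=\cB_\infty-\alpha\,b*\bT m_0(D)-\sum_{j=1}^n\psi_j\Lambda_j,\label{Sinf}
\end{align}
where $\cB$ is bounded on $L^p$ for all $1\le p\le\infty$, and $\cB_\infty$ is bounded on $L^\infty$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:high} it suffices to study $\sum_{\mu\le\mu_0}\cW[vu\varphi_\mu]$. By Lemma~\ref{lem:dyadic}(i), the error in \eqref{uexp} contributes an operator bounded on every $L^p$. The other terms give
\[
F_0*\bT(\varphi_\mu/h)(D)+\sum_jF_j*\bT(c_j\varphi_\mu)(D).
\]
By Lemma~\ref{lem:dyadic}(ii) and \eqref{cj}, this equals
\[
\alpha\bT(\varphi_\mu/h)(D)+\sum_{j\le N}\bT_{\bp_j}\Bigl(\frac{\varphi_\mu}{g/2+\kappa_j}\Bigr)(D)+O(\mu^{0+})
\]
in the operator norm on $L^1$. Summation gives \eqref{S1}.

Let $N=0$, and put $F_*=F_0+\sum_j\nu_jF_j$. By \eqref{cj0},
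\[
vu=F_*/h-\sum_jY_jF_j+v\,O(\mu^{0+}).
\]
The function $F_*-\alpha b\in\cV_0$ has mean zero, and $m_0=\chi_{2\mu_0}m_0$. By Lemma~\ref{lem:born}, $(F_*-\alpha b)*\bT m_0(D)$ is bounded on every $L^p$. This proves \eqref{Sp}.

Finally, $R(\lambda)F_j=-\psi_j+E*F_j$. For any $N$ and any $c\in\cA_\mu$, \eqref{wbound} therefore gives
\begin{equation}\label{rankone}
\bigl\|F_j*\bT(c\varphi_\mu)(D)f+\psi_j\cdot((c\varphi_\mu)(D)f)(0)\bigr\|_\infty\les\mu\|c\|_\mu\|f\|_\infty .
\end{equation}
Taking $c=Y_j$ and summing over $\mu\le\mu_0$, we obtain \eqref{Sinf}.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem~\ref{thm:main}]
The endpoint bounds in (i) follow from \eqref{S1} and Lemma~\ref{lem:model}. Marcinkiewicz interpolation with $L^2$ gives $1<p\le2$. Now let $N=0$. Each $Y_j(D)$ is a combination of second-order Riesz transforms, so \eqref{Sp} and Lemma~\ref{lem:model} give (ii). If $\alpha=0$, then \eqref{S1} gives (iii). If all $Y_j$ vanish, then \eqref{Sp} and Lemma~\ref{lem:model} give (iv). If in addition $\alpha=0$, then $W_-=\cB$, which gives (v).
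\end{proof}

\subsection{The dispersive estimate}
We prove the ``if'' part of Theorem~\ref{thm:disp}. For $r\ge0$ and $a\in C^1(0,\infty)$ put
\[
\|a\|_{(r)}=\sup_{\lambda>0}\jb{\lambda r}^{1/2}\Bigl(|a(\lambda)|+\int_\lambda^\infty|a'|\Bigr).
\]
Then $\|a_1a_2\|_{(r_1+r_2)}\les\|a_1\|_{(r_1)}\|a_2\|_{(r_2)}$. If $a$ has bounded support and $|\rho|\le r$, then
\begin{equation}\label{vdc}
\Bigl|\int_0^\infty e^{it\lambda^2+i\lambda\rho}a(\lambda)\,\lambda\,d\lambda\Bigr|\les\frac{\|a\|_{(r)}}{|t|}.
\end{equation}
To prove this, normalize $\|a\|_{(r)}=1$ and write $\lambda=(\lambda-\lambda_*)+\lambda_*$, where $\lambda_*=-\rho/(2t)$. One integration by parts bounds the contribution of $\lambda-\lambda_*$. For the contribution of $\lambda_*$ we use van der Corput's lemma. On $\lambda\le|\lambda_*|/2$ the first-derivative test gives $|\lambda_*|\,|t\lambda_*|^{-1}$. On $\lambda\ge|\lambda_*|/2$ the second-derivative test gives $|\lambda_*|\,|t|^{-1/2}\jb{\lambda_*\rho}^{-1/2}\les|t|^{-1}$.

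Let $N=0$. By \eqref{Sinf}, $W_-=\cB_\infty-\mathcal S$, where $\mathcal Sf(x)=(2\pi)^{-2}\int\Sigma(x,\eta)\hat f(\eta)\,d\eta$ and
\[
\Sigma(x,\eta)=\alpha\,m_0(\lambda)\int b(z)\cR(\lambda|x-z|)\,dz+\chi_{\mu_0}\sum_j\psi_j(x)Y_j .
\]
Both $\mathcal S$ and $\cB_\infty$ are bounded on $L^2$, and $\cB_\infty^*$ is bounded on $L^1$. By \eqref{intertwine} and the free dispersive estimate, it suffices to show that the kernels of $\mathcal Se^{itH_0}$ and $\mathcal Se^{itH_0}\mathcal S^*$ are $O(1/|t|)$. Up to constants, these kernels are
\begin{equation}\label{kernels}
\int e^{it\lambda^2}\Sigma(x,\eta)e^{-i\eta\cdot y}\,d\eta,\qquad\int e^{it\lambda^2}\Sigma(x,\eta)\overline{\Sigma(y,\eta)}\,d\eta .
\end{equation}

We claim that, for $\alpha\ne0$,
\begin{equation}\label{amp}
\|m_0(\lambda)e^{-i\lambda r}\cR(\lambda r)\|_{(r)}\les\ell(r).
\end{equation}
For $\lambda r\ge1$ the required bounds follow from \eqref{bessel}. For $\lambda\le\min(1/r,2\mu_0)$ write
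\[
\frac{\cR(\lambda r)}h=\frac1\alpha+\frac{-(2\pi)^{-1}\log r+\gamma-1/\alpha+E}{h}.
\]
On this interval the supremum and total variation of $1/h$ are $O((1+\log_+r)^{-1})$. Those of $E$, $e^{-i\lambda r}$ and $\chi_{\mu_0}$ are $O(1)$. This proves \eqref{amp}.

Now integrate \eqref{kernels} in the angle of $\eta$. In the first kernel this produces $J_0(\lambda s)$ and $J_2(\lambda s)$, and $\|a_n^\pm(\lambda s)\|_{(s)}\les1$ by \eqref{bessel}. Also $\|\chi_{\mu_0}\|_{(0)}\les1$, and the $\psi_j$ are bounded. For fixed values of the variables integrated against $b$, every resulting integral has the form \eqref{vdc}. Since $\sup_x\int b(z)\ell(|x-z|)\,dz<\infty$, both kernels are $O(1/|t|)$. \qed

\section{Negative results: unboundedness of wave operators}\label{sec:neg}

\subsection{The case $p>2$ with a p-wave resonance}
Let $N\ge1$. For small $\mu$ define $f_\mu\in\cD$ by $\hat f_\mu=\mu^{-2}(\bp_1\cdot\omega_\eta)\varphi_\mu$, so that $\|f_\mu\|_p\sim\mu^{-2/p}$. By \eqref{uexp}, Lemma~\ref{lem:dyadic}(i) and \eqref{rankone},
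\[
W_-f_\mu=\sum_j\psi_j\cdot(c_j(D)f_\mu)(0)+O(\ell(\mu))\quad\text{in }L^\infty .
\]
On the support of $\varphi_\mu$ we have $g(\lambda)=g(\mu)+O(1)$. So \eqref{cj} gives $|(c_1(D)f_\mu)(0)|\sim(\mu\ell(\mu))^{-1}$. The functions $1,\psi_1,\dots,\psi_n$ are linearly independent on some disc $Q$. Hence
\begin{equation}\label{plower}
\inf_{c\in\mathbb C}\|W_-f_\mu-c\|_{L^1(Q)}\gtrsim\frac1{\mu\,\ell(\mu)} .
\end{equation}
Letting $\mu\to0$, we see that $W_-$ is unbounded on $L^p$ for $2<p\le\infty$, and from $L^\infty$ to $\BMO$.

This also completes the proof of Theorem~\ref{thm:disp}. Suppose the dispersive estimate holds. Interpolation gives $\|e^{itH}P_{\ac}\|_{L^{3/2}\to L^3}\les|t|^{-1/3}$. Take a real $\phi\in C_c^\infty(\R)$ equal to $1$ on $[0,4]$. Fourier inversion for $\phi^2$ and the $TT^*$ argument give $\|\phi(H/\mu^2)P_{\ac}\|_{L^2\to L^3}\les\mu^{1/3}$. Since $W_-f_\mu=\phi(H/\mu^2)W_-f_\mu$, we get $\|W_-f_\mu\|_3\les\mu^{-2/3}$. This contradicts \eqref{plower}.

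\subsection{The endpoints}
As in \cite{CMY}, we test with the symbols $\theta=\chi_{\mu_0}-\chi_\mu$, $\mu<\mu_0$. Their inverse Fourier transforms are uniformly bounded in $L^1$.

\begin{lemma}\label{lem:hardy}
For $1\le j\le N$, $\bT_{\bp_j}m_j(D)$ is unbounded on $L^1$. If $\alpha\neq0$, then $\bT m_0(D)$ is unbounded on $L^1$ and $b*\bT m_0(D)$ is unbounded on $L^\infty$.
\end{lemma}

\begin{proof}
Compose each operator with $\theta(D)$. Up to nonzero constants, the three kernels are
\begin{gather*}
(\bp_j\cdot\omega_x)(\bp_j\cdot\omega_y)\int\cR'(\lambda r)J_1(\lambda s)\,m\theta\,\lambda\,d\lambda\qquad(m=m_j),\\
\int\cR(\lambda r)J_0(\lambda s)\,m\theta\,\lambda\,d\lambda\qquad(m=m_0\ \text{ or }\ m=\hat b\,m_0).
\end{gather*}
The formula with $m=\hat b\,m_0$ holds for $r>1$, by the mean value property for the Helmholtz equation. Put $r=s+\tau$, fix $\tau$, and let $s\to\infty$. By the Bessel asymptotics and the Riemann--Lebesgue lemma, $s$ times each integral tends to a nonzero constant multiple of
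\[
\Phi(\tau)=\int_0^\infty e^{i\lambda\tau}m\theta\,d\lambda .
\]

If one of the first two operators is bounded on $L^1$, the $L^1_x$ norm of its kernel at $y=s\bp_j$ (any direction will do for $\bT$) is bounded uniformly in $s$ and $\mu$. If the third is bounded on $L^\infty$, the $L^1_y$ norm of its kernel is bounded uniformly in $r>1$ and $\mu$. In each case Fatou's lemma gives $\|\Phi\|_1\les1$, uniformly in $\mu$. The spectrum of $\Phi$ lies in $[0,\infty)$, so Hardy's inequality for the Hardy space gives
\[
\int_0^\infty|m\theta|\,\frac{d\lambda}\lambda\les\|\Phi\|_1\les1 .
\]
But $|m|\sim1/\ell(\lambda)$ near $0$, so the left side grows like $\log\log(1/\mu)$. This is a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
In \eqref{S1}, $\bT m_0(D)f$ is radial, and $\bT_{\bp_j}m_j(D)f$ is $\bp_j\cdot\omega_x$ times a radial function. The functions $1$ and $\bp_j\cdot\omega$ are linearly independent on the circle, so the $L^1$ norm of the sum controls that of each term. By Lemma~\ref{lem:hardy}, $L^1$-boundedness of $W_-$ forces $\alpha=0$ and $N=0$. This proves (iii).

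Suppose $W_-$ is bounded from $L^\infty$ to $\BMO$. Then $N=0$ by \eqref{plower}. By \eqref{Sinf} and Lemma~\ref{lem:model}, $\sum_j\psi_j\Lambda_j$ is bounded from $L^\infty$ to $\BMO$. The $\psi_j$ are linearly independent modulo constants, so $|\Lambda_jf|\les\|f\|_\infty$ for each $j$. Take $\hat f=Y_j\lambda^{-2}\theta$. Then
\[
f(x)=-\frac{Y_{\psi_j}(\omega_x)}{2\pi}\int_0^\infty J_2(\lambda r)\,\theta\,\frac{d\lambda}\lambda
\]
is bounded uniformly in $\mu$, because $\int_0^\infty|J_2(t)|\,dt/t<\infty$. On the other hand,
\[
\Lambda_jf=\frac{\|Y_{\psi_j}\|^2_{L^2(\mathbb S^1)}}{4\pi^2}\,\log\frac1\mu+O(1).
\]
Hence all $Y_j$ vanish, which proves (iv).

If $W_-$ is bounded on $L^\infty$, then the conditions in (iv) hold. So $\alpha\,b*\bT m_0(D)$ is bounded on $L^\infty$ by \eqref{Sinf}, and Lemma~\ref{lem:hardy} gives $\alpha=0$. This proves (v). The necessity in (ii) follows from \eqref{plower}.
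\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $\psi(x)=e^{k(\log|x|)}$, where $k$ is smooth, $k=0$ on $(-\infty,0]$, and $k',k''$ are bounded. Put
\[
V=\frac{\Delta\psi}{\psi}=\frac{k''+(k')^2}{|x|^2}.
\]
Then $V$ is smooth and $|V|\les\jb{x}^{-2}$. For real $\phi\in C_c^\infty$ we have $\langle H(\psi\phi),\psi\phi\rangle=\int\psi^2|\nabla\phi|^2$, so $H\ge0$.

We construct $k$ inductively. The derivative $k'$ alternates between the values $-2$ and $1$, with fixed transitions of unit length. Suppose that the $n$th interval on which $k'=-2$ begins at $a_n>0$. For an endpoint $b_n>a_n+1$ to be chosen, put $u_n=\psi\,\chi(2e^{-b_n}|x|)$. There is $C_n\ge1$, independent of $b_n$, such that
\[
\|u_n\|_2\le C_n,\qquad\langle Hu_n,u_n\rangle\le C_ne^{-4b_n}.
\]
Choose $b_n$ so large that $\langle Hu_n,u_n\rangle\le(nC_n)^{-n}$. Then keep $k'=1$ until $k\ge n$, and continue. The resulting $\psi$ is unbounded.

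Let $w(r)e^{ij\vartheta}$ be a nonzero angular component of a solution of the zero-energy equation, normalized so that $w=r^{|j|}$ for $r\le1$. In the variable $\log r$, the quotient $y=w/\psi$ satisfies $(\psi^2y')'=j^2\psi^2y$. So $y$ is positive and nondecreasing, and $w\ge\psi$ for $r\ge1$. Hence there is no nonzero bounded solution, and zero is regular. Since $H\ge0$ and the positive spectrum is absolutely continuous \cite{Ag}, $P_{\ac}(H)=I$.

Suppose $W_\pm$ is bounded on $L^p$ for some $2<p<\infty$, and put $f_n=W_\pm^*u_n$. Then $W_\pm f_n=u_n$, $\|f_n\|_2=\|u_n\|_2$ and $\|\nabla f_n\|_2^2=\langle Hu_n,u_n\rangle$. The Gagliardo--Nirenberg inequality gives
\[
\|u_n\|_p\les\|f_n\|_p\les C_n^{2/p}(nC_n)^{-n(1/2-1/p)}\longrightarrow0 .
\]
This is impossible, because $u_n=1$ on the unit disc. Boundedness on $L^\infty$, or from $L^\infty$ to $\BMO$, would imply boundedness on $L^p$ by interpolation with $L^2$. \qed

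\appendix
\section{Invertibility of $M(\lambda)$ for $\lambda>0$}\label{app}

We use the following case of a theorem of Koch and Tataru \cite[Theorem 3]{KT}. Let $V\in L^q(\R^2)$ with $1<q\le\frac32$, and let $w\in H^1_{\mathrm{loc}}$ solve $-\Delta w+Vw=\lambda^2w$ with $\lambda>0$. If $\jb{x}^{-\sigma}w\in L^2$ for some $\sigma<\frac12$, then $w=0$.

Since $K$ is compact, it suffices to show that $M(\lambda)$ is injective. Let $M(\lambda)\phi=0$, and put $F=v\phi\in\cV_0$ and $w=-R(\lambda)F$. Then $w$ is bounded and $vw=U\phi$, so $-\Delta w+Vw=\lambda^2w$. The imaginary part of $\langle M(\lambda)\phi,\bar\phi\rangle=0$ shows that $\hat F$ vanishes on the circle $|\xi|=\lambda$.

Let $d(\xi)$ be the distance to this circle. As $\hat F$ is H\"older continuous, $\hat w=-\hat F/(|\xi|^2-\lambda^2)$ is $O(d^{\eps-1})$ near the circle. Away from it, $\jb{\xi}\hat w$ is square integrable, since $F\in H^{-1}$. Thus $w\in H^1_{\mathrm{loc}}$, and $d^\sigma\hat w$ is square integrable near the circle for $\sigma=(1-\eps)/2$. Hardy's inequality $\|d^{-\sigma}f\|_2\les\|f\|_{H^\sigma}$, valid for $0\le\sigma<\frac12$, gives $\hat w\in H^{-\sigma}$ by duality. Hence $\jb{x}^{-\sigma}w\in L^2$, so $w=0$ and $\phi=Uvw=0$.

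\end{document}
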